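\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sG}{\mathsf G}

\title{Degree Growth of CR Maps into Hyperquadrics and Spheres}
\author{Claude}
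\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest degree of a finitely nondegenerate rational map from a hyperquadric in $\PP^n$ to a hyperquadric of arbitrary signature in $\PP^{N'}$, $N'\le N$, has exact order $N^{n/(n-1)}$. We also construct proper polynomial maps $\BB^2\to\BB^N$ of degree at least $N^{16/9}$ for all large $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and let $\langle\cdot,\cdot\rangle$ be a nondegenerate indefinite Hermitian form on $\C^{n+1}$. Its null lines form a real hyperquadric $Q\subset\PP^n$. In signature $(n,1)$, this is the boundary of the unit ball $\BB^n$. Let $Q'\subset\PP^N$ be a second hyperquadric, and let $\Phi$ be a rational map taking $Q$ into $Q'$. We write $\Phi$ as a vector of homogeneous polynomials without common factor, and call their common degree the degree of $\Phi$.

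Forstneri\v c \cite{Fo89} proved that sufficiently smooth proper holomorphic maps $\BB^n\to\BB^N$ are rational, and that their degrees are bounded in terms of $n$ and $N$. Denote the largest degree by $D_n(N)$. Two basic questions about these maps ask which target dimensions occur and which degrees occur. The first is the subject of the Huang--Ji--Yin gap conjecture, recently settled by Wang, Yue and Zhou \cite{WYZ26}. This paper concerns the second.

\begin{problem}[Degree problem, see \cite{Dan21}]
How fast can the degree grow with the target dimension?
\end{problem}

D'Angelo conjectured that $D_2(N)\le2N-3$, and that $D_n(N)\le(N-1)/(n-1)$ for $n\ge3$. These bounds hold for monomial maps \cite{DKR03,LP12}, and for $n=2$, $N\le4$ \cite{Fa82,HSY26}. Grundmeier \cite{Gr26} and Chen, Gao, Yin and Yuan \cite{CGYY26} have shown that they fail in general. The estimates in the literature are
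\begin{equation}\label{eq:known}
c_nN^{1+\frac1{n(n-1)}}\le D_n(N)\le C_nN^{\frac n{n-1}}.
\end{equation}
For $n=2$, the lower bound $cN^{3/2}$ is from \cite{Gr26}, and the upper bound is Meylan's estimate $D_2(N)\le\binom N2$ \cite{Me06}. For $n\ge3$, both bounds are from \cite{CGYY26}.

For general hyperquadric targets the degree is unbounded \cite{DL11}, so a nondegeneracy hypothesis is needed. Polarization shows that $z\perp w$ implies $\Phi(z)\perp\Phi(w)$. Hence
\[
E_w:=\Span\{\Phi(z):z\in w^\perp\}\subset\Phi(w)^\perp.
\]
We call $\Phi$ \emph{finitely nondegenerate} if $\dim E_w=N$ for general $w$. Since $w^\perp$ is the Segre variety of $w$, this is Lamel's condition \cite{La01} at a general point of $Q$. Such a map is not an orthogonal direct sum of two nonzero maps into hyperquadrics. Lebl and Peters \cite{LP11} conjectured linear degree bounds for maps that are indecomposable in this sense.

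Let $D_Q(N)$ be the largest degree of a finitely nondegenerate rational map from $Q$ into a hyperquadric, of any signature, in some $\PP^{N'}$ with $N'\le N$. For $k\ge1$ put
\[
m_k=\binom{k+n-1}{n-1},\qquad d_k=\binom{k+n-1}{n}.
\]
Our first main result solves the degree problem for these maps, up to a factor two in the target dimension.

\begin{theorem}\label{thm:quadric}
Let $Q\subset\PP^n$, $n\ge2$, be any hyperquadric, for instance the sphere. For every $k\ge1$,
\[
D_Q(m_k)\le d_k\qquad\text{and}\qquad D_Q(2m_k-1)\ge d_k+k.
\]
Consequently, there are $c_n,C_n>0$ such that, for all large $N$,
\[
c_nN^{\frac n{n-1}}\le D_Q(N)\le C_nN^{\frac n{n-1}}.
\]
\end{theorem}

For $n=2$ and odd $N\ge3$, the theorem reads
\[
\frac{(N-1)(N+5)}8\le D_Q(N)\le\frac{N(N-1)}2.
\]
Thus Meylan's quadratic bound has the right order in this setting. In every dimension, the upper exponent in \eqref{eq:known} cannot be lowered by an argument using only orthogonality and finite nondegeneracy.

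The examples in Theorem~\ref{thm:quadric} have targets of split signature. Our second main result concerns balls, and raises the lower exponent in \eqref{eq:known} for $n=2$ from $3/2$ to $16/9$.

\begin{theorem}\label{thm:ball}
For all sufficiently large $N$, there is a proper polynomial map $\BB^2\to\BB^N$ of degree at least $N^{16/9}$.
\end{theorem}

We do not determine the exact exponent for ball targets. In particular, we do not know whether $D_2(N)=N^{2-o(1)}$.

\medskip
\noindent\textbf{Strategy.}
The upper bound in Theorem~\ref{thm:quadric} follows the method of \cite{Me06,CGYY26}, with Macaulay's theorem supplying the count. This is done in Section~\ref{sec:upper}. For the lower bound we take a general linear system of hypersurfaces of degree $k$, just large enough that every hyperplane is a component of some member. That member depends on the hyperplane with degree $d_k$. In Section~\ref{sec:lower} we turn this correspondence into a finitely nondegenerate map.

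The proof of Theorem~\ref{thm:ball} is independent of the above. As in \cite{Gr26,CGYY26}, we construct a sum of squares identity with $s$ free parameters and then cancel the parameters one by one (Section~\ref{sec:spaces}). If $p$ is a polynomial with $s$ free coefficients, then the $K+1$ squares in
\begin{equation}\label{eq:line}
\sum_{j=0}^K\binom Kj\bigl|p(j)z_1^jz_2^{K-j}\bigr|^2
\end{equation}
produce degree $sK$. The difficulty is to complete them to an identity on the sphere. The corresponding completion in \cite{Gr26} takes about $s^2$ further squares. We need only $o(s^{9/7})$.

The saving has two sources. Many small sums of the type \eqref{eq:line} can be completed together at almost linear cost (Section~\ref{sec:binomial}). One large sum can be cut into subquadratically many small ones by a recursion of Karatsuba type (Section~\ref{sec:recursion}). The small sums carry monomial factors, and supplying these factors is another instance of the original problem. This leads to an iteration, carried out in Section~\ref{sec:proof}.

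\section{Macaulay Estimates and the Upper Bound}\label{sec:upper}

In this section we prove the first inequality of Theorem~\ref{thm:quadric}. For a vector space $H$, let $S_j(H)$ be the space of forms of degree $j$ on $H$. Macaulay's theorem \cite{Mac27} states that, among subspaces $U\subset S_D(H)$ of a given dimension, the span of a lexicographic initial segment of monomials minimizes $\dim S_1(H)U$.

\begin{lemma}\label{lem:macaulay}
Let $\dim H=n\ge2$, $U\subset S_D(H)$ and $a\ge-1$. If $\dim U>\binom{a+n-1}{n-1}$, then $\dim S_1(H)U>\binom{a+n}{n-1}$.
\end{lemma}

\begin{proof}
The case $a=-1$ is clear. Otherwise $D>a$, and the lexicographic segment contains $x_1^{D-a}S_a(H)$ and $x_1^{D-a-1}x_2^{a+1}$. Its product with $S_1(H)$ contains $x_1^{D-a}S_{a+1}(H)$ and $x_1^{D-a-1}x_2^{a+2}$.
\end{proof}

\begin{lemma}\label{lem:tails}
Let $\dim H=n$, and let $V\subset S_d(H)$ satisfy $\dim V\le m_k$. For a general linear form $u$ on $H$, put $\rho_j=\dim(V\cap u^jS_{d-j}(H))$. Then $\sum_{j\ge1}\rho_j\le d_k$.
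\end{lemma}

\begin{proof}
Put $\Lambda=\ker u$, and use a splitting of $H$ to regard forms on $\Lambda$ as forms on $H$. Let $C_j=\{b|_\Lambda:u^jb\in V\}$, so that $\dim C_j=\rho_j-\rho_{j+1}$. We claim that
\begin{equation}\label{eq:moving}
S_1(\Lambda)C_j\subset C_{j-1},\qquad j\ge1.
\end{equation}
This is the moving hyperplane argument of \cite[Theorem 5.1]{WYZ26} and \cite[Lemma 2.3]{CGYY26}. Let $u^jb\in V$ and $a\in S_1(\Lambda)$. Since $\rho_j$ is constant near a general $u$, there is a holomorphic family $(u+\epsilon a)^jb_\epsilon\in V$ with $b_0=b$. Its derivative at $\epsilon=0$ is congruent to $ju^{j-1}ab$ modulo $u^j$. This gives \eqref{eq:moving}.

The space $U_j=\bigoplus_{i\ge j}u^{i-j}C_i\subset S_{d-j}(H)$ has dimension $\rho_j$, and $S_1(H)U_j\subset U_{j-1}$ by \eqref{eq:moving}. Starting from $\rho_0\le m_k$, Lemma~\ref{lem:macaulay} gives inductively $\rho_j\le\binom{k-j+n-1}{n-1}$ for $j\le k+1$. In particular $\rho_{k+1}=0$, and
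\[
\sum_{j\ge1}\rho_j\le\sum_{j=1}^k\binom{k-j+n-1}{n-1}=d_k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
A finitely nondegenerate rational map $\Phi$ from $Q$ into a hyperquadric in $\PP^N$, with $N\le m_k$, has degree $d\le d_k$.
\end{proposition}

\begin{proof}
Choose $w_0$ with $\Phi(w_0)\ne0$ and $\dim E_{w_0}=N$, and put $H=w_0^\perp$. Then choose $w_1$ general. The line through $w_0$ and $w_1$ misses the base locus of $\Phi$, and $\Lambda=H\cap w_1^\perp$ is a general hyperplane in $H$. The components of $\Phi|_H$ span a space $V\cong E_{w_0}^*$ of dimension $N$. Define $\rho_j$ as in Lemma~\ref{lem:tails}.

Pick $u_0,u_1\in\C^{n+1}$ with
\[
\langle u_0,w_0\rangle=\langle u_1,w_1\rangle=0,\qquad
\langle u_0,w_1\rangle=-\langle u_1,w_0\rangle=1.
\]
Both $\Lambda$ and $u_0+\bar tu_1$ are orthogonal to $w_0+tw_1$. Differentiating the orthogonality relation in the direction $u_0+\bar tu_1$ gives
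\begin{equation}\label{eq:rows}
\bigl\langle\Phi(w_0+tw_1),\ \partial^{\,j}_{u_0+\bar tu_1}\Phi(Y)\bigr\rangle=0,
\qquad Y\in\Lambda,\ j\ge0.
\end{equation}
This is a linear equation for $\Phi(w_0+tw_1)$ whose coefficients are polynomials in $t$ of degree at most $j$.

The vectors $\partial^{\,i}_{u_0}\Phi(Y)$, with $i\le j$ and $Y\in\Lambda$, lie in $E_{w_0}$. Their annihilator in $V$ consists of the forms vanishing to order at least $j+1$ on $\Lambda$. Hence they span a space of dimension $N-\rho_{j+1}$. We can therefore select $N$ equations \eqref{eq:rows}, independent at $t=0$, of which $\rho_j-\rho_{j+1}$ have order $j$.

The signed maximal minors of this $N\times(N+1)$ system form a nonzero polynomial vector of degree at most
\[
\sum_jj(\rho_j-\rho_{j+1})=\sum_{j\ge1}\rho_j\le d_k.
\]
It is proportional to $\Phi(w_0+tw_1)$, whose entries are coprime and have maximal degree $d$. Thus $d\le d_k$.
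\end{proof}

\section{Reducible Hypersurfaces and the Proof of Theorem \ref{thm:quadric}}\label{sec:lower}

In this section we construct the examples. Fix $k\ge1$, and write $m=m_k$ and $S_j=S_j(\C^{n+1})$. Let $(\cdot,\cdot)$ be the standard Hermitian product on $\C^{m+1}$.

\begin{lemma}\label{lem:pair}
There are homogeneous polynomial maps $G,H:\C^{n+1}\to\C^{m+1}$, of degrees $k$ and $d_k$, with the following properties.
\begin{enumerate}[(i)]
\item $G$ has no zero in $\PP^n$, and the components of $H$ have no common factor.
\item $(G(z),H(w))=0$ whenever $z\perp w$.
\item For general $w$, the orthogonal complement of $G(w^\perp)$ is $\C H(w)$, and that of $H(w^\perp)$ is $\C G(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\PP(S_1)$ consider the vector bundle $\cE$ with fiber $S_k/\ell S_{k-1}$ at $[\ell]$. The exact sequence
\[
0\to S_{k-1}\otimes\cO(-1)\to S_k\otimes\cO\to\cE\to0
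\]
shows that $\cE$ has rank $m$ and that $\det\cE=\cO(d_k)$, since $\dim S_{k-1}=d_k$.

Let $G=(G_0,\dots,G_m)\in S_k^{m+1}$ be general, and let $W$ be the span of the $G_i$. As $n+1\le m+1\le\dim S_k$, the $G_i$ are linearly independent and have no common zero in $\PP^n$. For fixed $\ell$, the tuples that fail to span $S_k/\ell S_{k-1}$ have codimension two. Counting dimensions, we find that $W\otimes\cO\to\cE$ is surjective outside a closed set $Z$ of codimension at least two.

The maximal minors of this bundle map define a $W$-valued form $F(\ell)$ of degree $d_k$. It vanishes only on $Z$, and for $[\ell]\notin Z$ it spans $W\cap\ell S_{k-1}$. Put $\ell_w=\langle\cdot,w\rangle$, and define $H$ by
\[
F(\ell_w)=\sum_{i=0}^m\overline{H_i(w)}\,G_i.
\]
Since $\ell_w$ is antilinear in $w$, the $H_i$ are holomorphic. Properties (i), (ii) and the first half of (iii) are now immediate.

For the second half, let $\Pi=\{[\ell]:\ell(w)=0\}$. For general $w$, the set $Z\cap\Pi$ has codimension at least two in $\Pi$; it is empty when $n=2$. Suppose that $\xi$ is orthogonal to $H(w^\perp)$. Then the functional $\lambda\in W^*$ given by $\lambda(G_i)=\xi_i$ annihilates $F(\ell)$ for all $[\ell]\in\Pi$. Hence it descends to a homomorphism $\cE\to\cO$ on $\Pi\setminus Z$, which extends to $\Pi$ by Hartogs' theorem.

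Compose this homomorphism with $S_k\otimes\cO\to\cE$. Since $\Pi$ is compact and connected, the result is a constant functional on $S_k$. It extends $\lambda$ and annihilates $\ell S_{k-1}$ for every $[\ell]\in\Pi$. These spaces span all forms of degree $k$ vanishing at $w$. Thus $\lambda$ is a multiple of evaluation at $w$, that is, $\xi\in\C G(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, equip $\C^{m+1}\oplus\C^{m+1}$ with the Hermitian form
\[
[u\oplus u',v\oplus v']=(u,v')+(u',v),
\]
of signature $(m+1,m+1)$. Fix $\eta\ne0$ and put $g=(G,\eta)$. By Lemma~\ref{lem:pair}(i), we can choose $\xi$ so that $h=(H,\xi)$ is nonzero and prime to $g$. After multiplying $\xi$ by a unimodular constant, $\zeta=\xi\oplus\eta$ is a null vector. Define
\[
\Psi=hG\oplus(-gH).
\]
Then $[\Psi,\zeta]=hg-gh=0$. Let $\Phi$ be the class of $\Psi$ in $\zeta^\perp/\C\zeta$. This space has dimension $2m$ and carries an induced form of signature $(m,m)$. By Lemma~\ref{lem:pair}(ii), $[\Psi(z),\Psi(w)]=0$ whenever $z\perp w$. Thus $\Phi$ maps $Q$ into a hyperquadric in $\PP^{2m-1}$.

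We first compute the degree. If $\Phi(z)=0$, then $\Psi(z)=c\zeta$ for some $c$. When $c\ne0$, the vector $G(z)$ is proportional to $\xi$. This holds at only finitely many points of $\PP^n$, because $G$ defines a finite morphism. When $c=0$, we have $h(z)=0$ and $g(z)H(z)=0$, which defines a set of codimension at least two. Hence the components of $\Phi$ have no common factor, and $\deg\Phi=d_k+k$.

We next check nondegeneracy. For general $w$, the forms $g$ and $h$ remain nonzero and coprime on $w^\perp$. Suppose that $\xi'\oplus\eta'$ is orthogonal to $\Psi(w^\perp)$. Then
\[
h\cdot(G,\eta')=g\cdot(H,\xi')\qquad\text{on }w^\perp.
\]
By coprimality and comparison of degrees, $(G,\eta')=cg$ and $(H,\xi')=ch$ on $w^\perp$ for a constant $c$. Lemma~\ref{lem:pair}(iii) now gives
\[
\xi'\oplus\eta'\in\Span\{\zeta,\ G(w)\oplus0,\ 0\oplus H(w)\}.
\]
Since $[G(w)\oplus0,\zeta]=g(w)\ne0$, this span meets $\zeta^\perp$ in a space of dimension at most two, which contains $\zeta$. Hence $\dim E_w^\perp\le1$ in $\zeta^\perp/\C\zeta$, and $\Phi$ is finitely nondegenerate.

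The last assertion of the theorem follows from the monotonicity of $D_Q$, together with $m_k\sim k^{n-1}/(n-1)!$ and $d_k\sim k^n/n!$.
\end{proof}

\section{Spherical Spaces}\label{sec:spaces}

The rest of the paper is devoted to Theorem~\ref{thm:ball}. In this section we set up a way of counting squares.

Let $z\in\C^2$ and $v\in\C^M$. Let $\cR$ be the space of holomorphic polynomials in $(z,v)$ that are linear in $v$. We write $\equiv$ for equality when $\|z\|=1$ and $v$ is arbitrary.

\begin{definition}
A finite dimensional space $V\subset\cR$ is \emph{spherical} if it is spanned by elements $f_1,\dots,f_r$ with $\sum|f_i|^2\equiv\|v\|^2$.

Let $X,Y\subset\cR$ be finite. We say that $Y$ is \emph{obtained from $X$ at cost $c$} if every spherical space $V\supset X$ lies in a spherical space $V'\supset Y$ with $\dim V'\le\dim V+c$.
\end{definition}

By diagonalizing a positive definite matrix, we may take the $f_i$ to be a basis of $V$. The span of $v_1,\dots,v_M$ is spherical. Linear combinations are obtained at cost zero, and costs add when steps are performed in succession.

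\begin{lemma}\label{lem:step}
If $\sum_{j=1}^r|g_j|^2\equiv\sum_ia_i\overline{b_i}$ with $g_j,a_i,b_i\in\cR$, then $\{g_j\}$ is obtained from $\{a_i,b_i\}$ at cost $r$.
\end{lemma}

\begin{proof}
Let $V$ be spherical and contain all $a_i,b_i$. Let $f$ be a basis of $V$, written as a column, with $\|f\|^2\equiv\|v\|^2$. Write $\operatorname{Re}\sum a_i\overline{b_i}=f^*Af$ with $A$ Hermitian. For small $\epsilon>0$, the matrix $I-\epsilon A$ is positive definite, and
\[
\|(I-\epsilon A)^{1/2}f\|^2+\epsilon\sum_j|g_j|^2\equiv\|v\|^2.
\]
Hence $V+\Span\{g_j\}$ is spherical.
\end{proof}

The next lemma is the cancellation device of \cite{Gr26,CGYY26}. It has its origin in the tensor product construction of \cite{Dan88}.

\begin{lemma}\label{lem:cancel}
Suppose that a spherical space $V$ contains $z^{\mu_i}v_i$ for $1\le i\le M$, where the $\mu_i$ are nonzero multi-indices. Then there is a proper polynomial map $\BB^2\to\BB^{\dim V}$ of degree at least $\sum|\mu_i|$.
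\end{lemma}

\begin{proof}
As in the preceding proof, for small $\epsilon>0$ there is a basis $f$ of $V$ with
\[
\|f\|^2+\sum_{i<M}|\epsilon z^{\mu_i}v_i|^2\equiv\|v\|^2.
\]
Substitute $v_1=1$ and $v_{i+1}=\epsilon z^{\mu_i}v_i$. Then $f$ becomes a polynomial map $F$ with $\|F\|=1$ on the sphere. The span of its components contains $z^{\mu_1+\dots+\mu_M}$, which gives the degree bound. Being nonconstant, $F$ is proper by the maximum principle.
\end{proof}

\section{Binomial Sums}\label{sec:binomial}

In this section we obtain the basic cost estimates. Put $x=|z_1|^2$, $y=|z_2|^2$ and $(t)_a=t(t-1)\cdots(t-a+1)$. For an integer $K\ge0$ and a polynomial $r(t)$, whose coefficients may depend on $(z,v)$, define
\[
E_K(r)=\sum_{j=0}^K\binom Kjr(j)x^jy^{K-j}.
\]
Then $E_K(1)\equiv1$. Canceling factorials gives, for $a+c\le K$,
\begin{equation}\label{eq:shift}
E_K\bigl((t)_a(K-t)_c\,r(t)\bigr)=(K)_{a+c}\,x^ay^c\,E_{K-a-c}\bigl(r(t+a)\bigr).
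\end{equation}
For polynomials $P,Q$ in $\mu=(\mu_1,\mu_2)$ with coefficients in $\cR$, put
\[
\Gamma_K(P,Q)=\sum_{|\mu|=K}\binom K{\mu_1}z^\mu P(\mu)\,\overline{z^\mu Q(\mu)}.
\]

\begin{lemma}\label{lem:interp}
Suppose that $\deg P+\deg Q\le D$. For every $K\ge0$ there are real constants $c_\mu$ with
\[
\Gamma_K(P,Q)\equiv\sum_{|\mu|\le D}c_\mu\,z^\mu P(\mu)\,\overline{z^\mu Q(\mu)}.
\]
\end{lemma}

\begin{proof}
Expand $P\overline Q$ in the basis $(\mu_1)_a(\mu_2)_c$, $a+c\le D$. On the sphere, such a basis element contributes $(K)_{a+c}x^ay^c$. This follows from \eqref{eq:shift} if $a+c\le K$, and both expressions vanish otherwise. Thus $\Gamma_K(P,Q)$ is, on the sphere, a polynomial in $K$ of degree at most $D$. Interpolate it at $K=0,\dots,D$.
\end{proof}

We use three cost functions. Each is the least bound valid for all $M$ and all choices of the data.

\begin{itemize}
\item $\sB(D)$ is the cost of obtaining $\{z^\mu f_\mu:|\mu|\le D\}$ from $\{f_\mu\}$.
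\item $\sT(R,\beta)$ is the cost of obtaining $\{z^{\mu_l}f_{l,j}:1\le l\le R,\ 1\le j\le\beta\}$ from $\{f_{l,j}\}$, where the multi-indices $\mu_l$ lie in $[\beta/2,5\beta]^2$.
\item $\sG(L,s)$ is the cost of obtaining, from the coefficients of $p_1,\dots,p_L\in\cR[t]$, some elements $a_i,b_i$ with
\begin{equation}\label{eq:gram}
(xy)^{4s}\sum_{l=1}^LE_{K_l}(p_l\overline{p_l})\equiv\sum_ia_i\overline{b_i}.
\end{equation}
Here $\deg p_l<s$, the integers $K_l\ge8s$ are arbitrary, and the bar conjugates coefficients.
\end{itemize}

In estimates for $\sB(D)$, $\sT(R,\beta)$ and $\sG(L,s)$, the symbol $\lesssim$ allows a factor $C_\varepsilon D^\varepsilon$, $C_\varepsilon\beta^\varepsilon$ or $C_\varepsilon s^\varepsilon$, respectively, for every $\varepsilon>0$. The letter $C$ denotes absolute constants.

\begin{lemma}\label{lem:base}
One has $\sB(D)\lesssim D^2$ and $\sT(R,\beta)\lesssim R\beta+\beta^2$.
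\end{lemma}

\begin{proof}
Fix an integer $h>4$ with $h^2(4/h)^{2+\varepsilon}\le1/2$. Let $D\ge1$ and $\sigma=\lfloor D/h\rfloor$. Cover the lattice points of $[0,D]^2$ by $h^2$ boxes, each with $\sigma+1$ points on a side. Set $f_\mu=0$ for $|\mu|>D$.

For each box, let $P$ be the polynomial of degree at most $\sigma$ in each variable with $P(\mu)=f_\mu$ on that box. All values of $P$ are linear combinations of the $f_\mu$. We obtain $z^\mu P(\mu)$ for $|\mu|\le4\sigma$ at cost $\sB(4\sigma)$. Lemmas~\ref{lem:interp} and~\ref{lem:step}, applied to $\sum_{K\le D}\Gamma_K(P,P)$, then give $z^\mu P(\mu)$ for all $|\mu|\le D$ at cost $(D+1)^2$. Therefore
\[
\sB(D)\le h^2\sB(4\sigma)+4h^2D^2.
\]
Since $\sB(0)=0$, induction gives $\sB(D)\le8h^2D^{2+\varepsilon}$.

For the second estimate, divide the $R\beta$ elements into at most $8R/\beta+1$ groups of size at most $\lceil\beta^2/8\rceil$. Consider a group $\{f_i\}$ with required exponents $\mu_i$. The square $[0,\beta/2]^2$ contains more than $\beta^2/4$ lattice points. We can thus choose lattice points $\nu_i$ in it, one after another, so that the $\nu_i$ are distinct and the $\mu_i-\nu_i$ are distinct. Multiply first by $z^{\nu_i}$ and then by $z^{\mu_i-\nu_i}$. The group costs at most $2\sB(10\beta)$.
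\end{proof}

\begin{lemma}\label{lem:batch}
Let $K_1,\dots,K_r\ge0$ be distinct integers, where $r\le\beta$. Let $p_l,q_l\in\cR[t]$ have degree at most $2\beta$. Then $\sum_lE_{K_l}(p_l\overline{q_l})\equiv\sum_ia_i\overline{b_i}$, where $\{a_i,b_i\}$ is obtained from the coefficients of the $p_l,q_l$ at cost $2\sB(6\beta)$.
\end{lemma}

\begin{proof}
Let $\lambda_l$ be the Lagrange polynomials for the nodes $K_l$. Put
\[
P(\mu)=\sum_l\lambda_l(\mu_1+\mu_2)p_l(\mu_1),\qquad
Q(\mu)=\sum_l\lambda_l(\mu_1+\mu_2)q_l(\mu_1).
\]
Both have degree at most $3\beta$, and $\Gamma_{K_l}(P,Q)=E_{K_l}(p_l\overline{q_l})$. Apply Lemma~\ref{lem:interp} with $D=6\beta$ and sum over $l$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\nu_1,\dots,\nu_L\in[8s,K]^2$ be multi-indices. The elements
\[
z^{\nu_l+(j,-j)}f_{l,j},\qquad1\le l\le L,\quad0\le j<s,
\]
are obtained from $\{f_{l,j}\}$ at cost $2LK+\sG(L,s)$. Consequently, for every integer $\sigma$ with $1\le\sigma\le\beta/34$,
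\begin{equation}\label{eq:TG}
\sT(R,\beta)\le C\frac{R\beta^2}\sigma+2\,\sG\bigl(R\lceil\beta/\sigma\rceil,\sigma\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $K_l=|\nu_l|-8s$, so that $8s\le K_l<2K$. Choose $p_l$ of degree less than $s$ with $p_l(\nu_{l,1}-4s+j)=f_{l,j}$. The left side of \eqref{eq:gram} is a positive combination of the squared moduli of the elements
\[
(z_1z_2)^{4s}z_1^iz_2^{K_l-i}p_l(i),\qquad 0\le i\le K_l.
\]
There are at most $2LK$ of them, and they include the required ones. Lemma~\ref{lem:step} gives the first assertion.

For \eqref{eq:TG}, divide each of the $R$ families into $\lceil\beta/\sigma\rceil$ families of size $\sigma$, padding with zeros. A required exponent $\mu$ lies in $[17\sigma,5\beta]^2$. It can therefore be written as
\[
\mu=\nu+\nu'+(\sigma-1,1-\sigma),\qquad\nu=(8\sigma,8\sigma),\quad\nu'\in[8\sigma,5\beta]^2.
\]
Apply the first assertion with $s=\sigma$ and $K=5\beta$ twice: first with $\nu$, and then with $\nu'$ and the reversed index $\sigma-1-j$.
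\end{proof}

\section{A Three-Point Recursion}\label{sec:recursion}

In this section we bound $\sG$ in terms of $\sT$. Fix $K$ and put
\[
\omega_{a,c}(t)=(t)_a(K-t)_c.
\]
By \eqref{eq:shift}, these factors pass through $E_K$ as monomials. We therefore write a product of two polynomials as a sum of shorter products, each multiplied by some $\omega_{a,c}$. The decomposition adapts two classical ideas from fast multiplication: Chinese remaindering at three places \cite{KO62,Wi80}, and the recursion for truncated products \cite{Mu00}.

Write $[r]_A$ for the remainder of $r$ modulo $A$. Write $r_+$ for the polynomial part at infinity of a rational function $r$.

\begin{definition}
A \emph{node} of size $m$ at $(a,c)$ consists of two polynomials $p,q\in\cR[t]$ of degree less than $m$ and one of the types $S,T_0,T_1,T_\infty$. Its \emph{value} is, respectively,
\[
\omega_{a,c}\,p\bar q,\qquad
\omega_{a,c}\,[p\bar q]_{(t-a)_m},\qquad
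\omega_{a,c}\,[p\bar q]_{(K-c-t)_m},\qquad
\omega_{a,c}\,(t^{1-m}p\bar q)_+.
\]
We call the last three kinds $T$-nodes. For $m=1$ the four values agree, and we regard the node as an $S$-node.
\end{definition}

\begin{lemma}\label{lem:split}
Consider a node of size $m\ge2$ at $(a,c)$, with $a+c+2m\le K$.
\begin{enumerate}[(i)]
\item The value of an $S$-node is the sum of the values of three $T$-nodes of size $\lceil2m/3\rceil$.
\item The value of a $T$-node is the sum of the values of one $S$-node of size $\lfloor m/2\rfloor+1$ and two $T$-nodes of size $\lfloor m/2\rfloor$.
\end{enumerate}
The new nodes lie at points of $(a,c)+[0,m]^2$. The coefficients of their polynomials are linear combinations of those of $p$ and $q$.
\end{lemma}

\begin{proof}
All operations below have real coefficients, so we suppress the bar on $q$. If $F,G$ are rational functions of degree less than $u$ at infinity, then
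\begin{equation}\label{eq:plus}
(t^{1-u}FG)_+=(t^{1-u}F_+G_+)_+,
\end{equation}
because $FG-F_+G_+$ has degree at most $u-2$.

(i) Put $u=\lceil2m/3\rceil$, $A=(t-a)_u$ and $B=(K-c-t)_u$. The polynomials $A$ and $B$ are coprime, since $a+c+2u\le K$. The Chinese remainder theorem gives
\[
pq=B\,[B^{-1}pq]_A+A\,[A^{-1}pq]_B+AB\Bigl(\frac{pq}{AB}\Bigr)_+.
\]
Multiply by $\omega_{a,c}$. The first term is the value of a $T_0$-node at $(a,c+u)$, with polynomials $[B^{-1}p]_A$ and $[q]_A$. Likewise, the second comes from a $T_1$-node at $(a+u,c)$. For the third, apply \eqref{eq:plus} to $F=t^{m-1}p/(AB)$ and $G=t^{u-m}q$. Both have degree less than $u$, since $2m\le3u$. We obtain a $T_\infty$-node at $(a+u,c+u)$.

(ii) Put $u=\lfloor m/2\rfloor$. For type $T_0$, factor $(t-a)_m=AB$ with $A=(t-a)_{m-u}$ and $B=(t-a-m+u)_u$. Write $p=p_0+Ap_1$ and $q=q_0+Aq_1$, where $p_0,q_0$ have degree less than $m-u$. Then $\deg p_0q_0<m$, and
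\[
[pq]_{AB}=p_0q_0+A[p_1q]_B+A[p_0q_1]_B.
\]
After reducing the factors in the last two terms modulo $B$, this gives an $S$-node at $(a,c)$ and two $T_0$-nodes at $(a+m-u,c)$. Type $T_1$ is symmetric.

For type $T_\infty$, write $p=p_0+t^up_1$ and $q=q_0+t^uq_1$, where $p_0,q_0$ have degree less than $u$. Then
\[
(t^{1-m}pq)_+=(t^{2u+1-m}p_1)\,q_1+\bigl(t^{1-u}p_0\cdot t^{u-m}q\bigr)_++\bigl(t^{1-u}\cdot t^{2u-m}p_1\cdot q_0\bigr)_+.
\]
The first term is a product of polynomials of degree at most $u$. The other two give $T_\infty$-nodes of size $u$ by \eqref{eq:plus}. All three nodes lie at $(a,c)$.
\end{proof}

From now on put $\alpha=1.79$ and $\kappa=1.455$. These numbers satisfy
\begin{equation}\label{eq:numbers}
3(2/3)^\alpha=1.4518\ldots<\kappa<1.4581\ldots=2^\alpha-2.
\end{equation}

\begin{proposition}\label{prop:GT}
For $1\le b\le s$,
\begin{equation}\label{eq:GT}
\sG(L,s)\lesssim Ls^\alpha b^{1-\alpha}+b^2+\max_{b\le\beta\le2s}\sT\bigl(\lceil L(s/\beta)^\alpha\rceil,\beta\bigr).
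\end{equation}
\end{proposition}

\begin{proof}
Give an $S$-node of size $m$ the weight $\kappa m^\alpha$, and a $T$-node the weight $m^\alpha$. By \eqref{eq:numbers}, there are absolute constants $b_0$ and $\theta<1$ with the following property. When a node of size $m>b_0$ is split by Lemma~\ref{lem:split}, its children have size at most $3m/4$, and their total weight is at most $\theta$ times its weight. Replacing $b$ by $\max\{\lceil b\rceil,b_0\}$ affects only constants, so we assume that $b\ge b_0$ is an integer.

\smallskip
\emph{Step 1: the trees.}
For each $l$ in \eqref{eq:gram}, take $K=K_l$ and start from the $S$-node of size $s$ at $(0,0)$ with $p=q=p_l$. Split every $T$-node of size at least two and every $S$-node of size greater than $b$. The leaves of the resulting tree are $S$-nodes of size at most $b$, and their values add up to $p_l\overline{p_l}$. If the root is already a leaf, regard it as the only child of a copy of itself.

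A child is never larger than its parent, and a child that is not a leaf has at most $3/4$ of its parent's size. By induction, an internal node of size $m$ at $(a,c)$ satisfies $a,c\le4(s-m)$. As $K_l\ge8s$, Lemma~\ref{lem:split} applies throughout, and every leaf satisfies $a+c\le K_l$.

\smallskip
\emph{Step 2: counting nodes.}
For a power of two $\beta\le2s$, let $n_\beta$ be the number of nodes, in all $L$ trees, with size in $(\beta/2,\beta]$. We claim that
\begin{equation}\label{eq:count}
n_\beta\le
\begin{cases}
CL(s/\beta)^\alpha,&\beta>2b,\\
CL(s/b)^\alpha\,b/\beta,&\beta\le2b.
\end{cases}
\end{equation}
Call a node \emph{upper} if it is a root or a child of a node of size greater than $b$. Summing a geometric series over the generations, the upper nodes have total weight at most $CLs^\alpha$. Every node of size greater than $b$ is upper, which gives the first case.

Upper nodes have size at least $b/C$, so their number is at most $CL(s/b)^\alpha$. Every other node descends from an upper node of size at most $b$. Below such a node only $T$-nodes are split. At depth $i$ there are at most $2^i$ of them, of size at most $b/2^i$, and each has one $S$-child besides its two $T$-children. Thus at most $Cb/\beta$ descendants have size greater than $\beta/2$. This gives the second case.

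\smallskip
\emph{Step 3: grouping the leaves.}
For each $\beta$, divide the leaves with size in $(\beta/2,\beta]$ into at most $n_\beta/\beta+1$ groups of at most $\beta$ leaves. To a leaf at $(a,c)$ in the $l$-th tree, assign an integer $e\in[0,\beta)$ and put
\[
K'=K_l-a-c+e.
\]
Choosing the integers $e$ one after another, we make the numbers $K'$ distinct within each group.

Let $p,q$ be the polynomials of this leaf, and put $\mu=(4s+a-e,\,4s+c)$. Two applications of \eqref{eq:shift} show that its contribution to the left side of \eqref{eq:gram} is
\begin{equation}\label{eq:leaf}
(xy)^{4s}E_{K_l}(\omega_{a,c}\,p\bar q)=\frac{(K_l)_{a+c}}{(K')_e}\,E_{K'}\bigl(\tilde p\,\overline{\tilde q}\bigr),
\end{equation}
where
\[
\tilde p(t)=z^\mu(t)_e\,p(t+a-e),\qquad\tilde q(t)=z^\mu q(t+a-e).
\]
These polynomials have degree at most $2\beta$.

Suppose that the coefficients of $z^\mu p$ and $z^\mu q$ have been obtained for every leaf. Absorb the constant in \eqref{eq:leaf} into $\tilde p$, and apply Lemma~\ref{lem:batch} to each group. By Lemma~\ref{lem:base} and \eqref{eq:count}, this yields a representation \eqref{eq:gram} at an additional cost of
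\[
\sum_{\beta\le2b}2\Bigl(\frac{n_\beta}\beta+1\Bigr)\sB(6\beta)\lesssim Ls^\alpha b^{1-\alpha}+b^2.
\]

\smallskip
\emph{Step 4: supplying the monomials.}
Step 3 assigns an exponent $\mu$ to each leaf. To an internal node of size $m$ at $(a,c)$, assign
\[
\mu=(a,c)+4(s-m)(1,1).
\]
The roots have $\mu=0$. We obtain the coefficients of $z^\mu p$ and $z^\mu q$ for all nodes by descending the trees.

Let the parent have size $m$. For an internal child of size $m'\le3m/4$, each coordinate of $\mu$ increases by $4(m-m')$ plus a number in $[0,m]$. For a leaf, the increase lies in $[4m-e,5m]$, and $e<2m$. In both cases the increment of $\mu$ lies in $[m,5m]^2$. By Lemma~\ref{lem:split}, the elements required for the child are linear combinations of those of the parent, multiplied by the monomial with this increment as exponent.

There are $O(\log(2s))$ generations and $O(\log(2s))$ values of $\beta$. In each generation, treat together all parents with size in $(\beta/2,\beta]$. Each has at most three children, and each child has two polynomials with at most $\beta$ coefficients. The cost is therefore at most $\sT(6n_\beta,\beta)$.

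For $\beta\le2b$, this is $\lesssim Ls^\alpha b^{1-\alpha}+b^2$ by Lemma~\ref{lem:base} and \eqref{eq:count}. For $\beta>2b$, it is at most a constant times the last term of \eqref{eq:GT}, because $\sT$ is monotone and subadditive in its first argument. The logarithmic factors are absorbed in $\lesssim$.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}}\label{sec:proof}

We now apply \eqref{eq:GT} and \eqref{eq:TG} alternately.

\begin{proposition}\label{prop:final}
One has $\sG(1,s)\lesssim s^{2\alpha/(1+\alpha)}=s^{358/279}$.
\end{proposition}

\begin{proof}
When we use \eqref{eq:TG} with a real number $\sigma\in[1,\beta]$, we mean that it is applied with the integer $\max\{1,\lfloor\sigma/34\rfloor\}$. This changes only constants in the bounds below. For $\beta<34$, those bounds follow from Lemma~\ref{lem:base}.

First take $b=s$ in \eqref{eq:GT}. With Lemma~\ref{lem:base}, this gives $\sG(L,s)\lesssim Ls+s^2$. Hence \eqref{eq:TG} yields $\sT(R,\beta)\lesssim R\beta^2/\sigma+\sigma^2$. Choosing $\sigma=\min\{\beta,(R\beta^2)^{1/3}\}$, we get
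\begin{equation}\label{eq:round1}
\sT(R,\beta)\lesssim R\beta+(R\beta^2)^{2/3}.
\end{equation}

Next insert \eqref{eq:round1} into \eqref{eq:GT}. Using only $\alpha\le2$, we find
\[
\sG(L,s)\lesssim Ls^2/b+b^2+(Ls^2)^{2/3}.
\]
The choice $b=\min\{s,(Ls^2)^{1/3}\}$ gives $\sG(L,s)\lesssim Ls+(Ls^2)^{2/3}$. Hence \eqref{eq:TG} yields $\sT(R,\beta)\lesssim R\beta^2/\sigma+(R\beta\sigma)^{2/3}$. Choosing $\sigma=\min\{\beta,(R\beta^4)^{1/5}\}$, we get
\begin{equation}\label{eq:round2}
\sT(R,\beta)\lesssim R\beta+R^{4/5}\beta^{6/5}.
\end{equation}

Finally, insert \eqref{eq:round2} into \eqref{eq:GT}, with $L=1$ and $b=s^{\alpha/(1+\alpha)}$. Then $(s/b)^\alpha=b$, so the first two terms of \eqref{eq:GT} both equal $b^2$. The last term is controlled by
\[
(s/\beta)^\alpha\beta+(s/\beta)^{4\alpha/5}\beta^{6/5},\qquad b\le\beta\le2s.
\]
Since $\alpha>3/2$, both summands decrease with $\beta$, and both equal $b^2$ at $\beta=b$. Thus $\sG(1,s)\lesssim b^2$.
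\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
For large $N$, put $M=s=\lceil3N^{7/9}\rceil$ and $K=\lfloor N/4\rfloor$, so that $K\ge8s$. Start from the spherical space spanned by $v_1,\dots,v_s$. Apply Lemma~\ref{lem:line} with $L=1$, $\nu_1=(K,K)$ and $f_{1,j}=v_{j+1}$. We obtain a spherical space $V$ that contains
\[
z_1^{K+j}z_2^{K-j}v_{j+1},\qquad0\le j<s,
\]
and satisfies $\dim V\le s+2K+\sG(1,s)$.

Since $358/279<9/7$, Proposition~\ref{prop:final} gives $\sG(1,s)=o(N)$. Hence $\dim V\le N$ for large $N$. Lemma~\ref{lem:cancel}, followed by the inclusion $\BB^{\dim V}\subset\BB^N$, gives a proper polynomial map $\BB^2\to\BB^N$ of degree at least $2Ks\ge N^{16/9}$.
\end{proof}

\begin{remark}
Let $\alpha_0=1.787\ldots$ be the solution of $2^{1-\alpha_0}+3^{1-\alpha_0}=1$. For every $\alpha\in(\alpha_0,2]$ there is a $\kappa$ with $3(2/3)^\alpha<\kappa<2^\alpha-2$. The same proof therefore gives $D_2(N)\ge N^\gamma$ for large $N$ whenever $\gamma<\frac32+\frac1{2\alpha_0}=1.779\ldots$.
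\end{remark}

\end{document}
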